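\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremUN}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Failure of the Oka principle for embeddings]{Unavoidable double points and failure of the Oka principle for embeddings of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexified Klein bottle is a rational affine Oka surface. We prove that every open Riemann surface with nonabelian fundamental group has homotopy classes of maps to it which contain no injective holomorphic map. For a general once-punctured surface, every class with nonabelian image is of this kind. No growth or properness assumption is made. The proof reduces an arbitrary injective map, by successive shears, to one which satisfies a uniform doubling inequality.
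\end{abstract}
\maketitle

\section{Introduction}

A holomorphic curve in a manifold of dimension three loses its double points under a small perturbation, while a curve in a surface keeps them. The following statement is due to Bishop \cite{Bi} and Narasimhan \cite{Na} for $\C^n$, and to Henkin and Michel \cite{HM} for $\mathbb{CP}_n$.

\begin{theoremUN}[Bishop--Narasimhan, Henkin--Michel]
Let $X$ be an open bordered Riemann surface. A holomorphic map from $X$ to $\C^n$ or $\mathbb{CP}_n$, smooth on $\overline X$, is a uniform limit of embeddings if $n\geqslant3$. If $n=2$, it is a uniform limit of immersions which are injective outside a finite set.
\end{theoremUN}

The question left is whether a large deformation can empty this finite set. For $\C^2$ it is the heart of the conjecture of Forster and Bell--Narasimhan that every open Riemann surface embeds properly in $\C^2$ \cite{Fo,BN}. Indeed, Forstneri\v c and Wold \cite{FW} showed that $X$ embeds properly as soon as $\overline X$ embeds. See \cite{AF} for a recent account.

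The natural setting for the question is an Oka target. There, every continuous map from an open Riemann surface is homotopic to a holomorphic one, and even to an immersion with simple double points \cite[Chapters 5 and 8]{F}. One asks for an \emph{Oka principle for embeddings}: does every homotopy class contain an embedding? The known results are positive. The principle holds for Stein targets with the density property of dimension at least three \cite{AFRW}. It holds for $(\C^*)^2$ if the complex structure of the source may be deformed \cite{R2}. With the complex structure fixed, the model result is the following, which L\'arusson and Ritter \cite{LR} extended to some punctured domains.

\begin{theoremUN}[Ritter \cite{R1}]
Let $X$ be a disc from which finitely many disjoint closed discs of positive radius have been removed. Every continuous map $X\to\C\times\C^*$ is homotopic to a proper holomorphic embedding.
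\end{theoremUN}

We show that the principle is false in dimension two. The target is the complexified Klein bottle
\[
\K=(\C^*)^2/\iota,\qquad \iota(x,y)=(-x,1/y).
\]
The invariants $w=x^2$, $u=y+1/y$, $v=x(y-1/y)$ identify $\K$ with the smooth rational affine surface $\{v^2=w(u^2-4)\}$ of $\C^*\times\C^2$. It is Oka because its universal cover is $\C^2$.

\begin{theoremA}
Let $X$ be an open Riemann surface with nonabelian fundamental group and let $k\geqslant0$. There are infinitely many homotopy classes of maps $X\to\K$ in which no holomorphic map is injective, even after $k$ points of $X$ are deleted.

An open bordered Riemann surface has a holomorphic embedding in every homotopy class of maps to $\K$ if and only if it is a disc or an annulus.
\end{theoremA}

Thus the principle already fails for a disc with two holes. The obstruction is not topological: in any class, a generic holomorphic map is injective near a suitable graph onto which $X$ retracts. We have not found in the literature an earlier obstruction to embedding a compact bordered Riemann surface in a homotopy class of maps to an Oka surface.

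Theorem A follows from Theorem \ref{T:wind} below and concerns classes with large winding numbers. For the complement of a small disc in a compact surface, which is the situation of \cite{HM} and the hardest case of the Forster conjecture for bordered surfaces, large winding is not needed.

\begin{theoremB}
Let $Z$ be a compact Riemann surface of genus at least $2$. For all but countably many $a\in Z$, every injective holomorphic map $Z\setminus\{a\}\to\K$ induces a homomorphism of fundamental groups with abelian image.
\end{theoremB}

This is a consequence of Theorem \ref{T:hole}. The difficulty in both theorems is that the automorphism group of $\K$ is infinite dimensional. Composing with shears produces injective maps of arbitrarily fast growth in a fixed class, so normal families are not directly available. Theorem \ref{T:normal} undoes such compositions, with constants independent of the map. In spirit it is a transcendental version of the degree reduction of Abhyankar and Moh \cite{AM}. Its tools are classical: Landau's theorem, a weighted maximum in the manner of Zalcman \cite{Za}, and the exponential behaviour near a maximum point known from Wiman--Valiron theory \cite{Ha}.

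We do not settle the Forster conjecture, nor the Oka principle for embeddings in $\C\times\C^*$ or $(\C^*)^2$. Our proof relies on the involution $\iota$, for which we have no substitute in those surfaces.

Section 2 contains the definitions and the precise statements. Sections 3 and 4 contain the proofs.

\section{Statements of theorems}

By an \emph{open bordered Riemann surface} we mean the interior of a compact connected Riemann surface with nonempty smooth boundary.

The surface $\K$ is the quotient of $\C^2$ by the group $\pi_1(\K)$ generated by
\[
\mathrm A(U,V)=(U+\pi i,-V),\qquad \mathrm B(U,V)=(U,V+2\pi i),
\]
where $x=e^U$ and $y=e^V$. Its elements are the $\mathrm A^m\mathrm B^n$, and $\mathrm{ABA}^{-1}=\mathrm B^{-1}$. An open Riemann surface $X$ has the homotopy type of a graph. Hence homotopy classes of maps $X\to\K$ correspond to conjugacy classes of homomorphisms $\rho:\pi_1(X)\to\pi_1(\K)$.

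Suppose that the image of $\rho$ contains some $\mathrm A^m\mathrm B^n$ with $m$ odd. The pullback of $(\C^*)^2\to\K$ is then a connected double cover $Y\to X$, with a fixed point free involution $\sigma$. A holomorphic map $F:X\to\K$ in the class $\rho$ lifts to a pair of holomorphic functions without zeros on $Y$ such that
\begin{equation}\label{E:sym}
f\circ\sigma=-f,\qquad g\circ\sigma=1/g .
\end{equation}
The map $F$ is injective if and only if $(f,g)$ is.

An \emph{admissible pair} on a $\sigma$-invariant domain is an injective holomorphic map $(f,g)$ to $(\C^*)^2$ satisfying \eqref{E:sym}. It is \emph{essential} if each of $f$ and $g$ has a nonzero winding number along some loop.

An injective holomorphic map for which $\rho$ has nonabelian image gives an essential pair. Indeed, the image then contains an element with $m$ odd, whose square $\mathrm A^{2m}$ makes $f$ wind. If $g$ did not wind, the image would have a subgroup of index two inside the central subgroup $\langle\mathrm A^2\rangle$, and would be abelian.

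A \emph{shear} replaces $(f,g)$ by
\[
(fe^{-\Theta(g)},g)\ \text{ with }\ \Theta(1/y)=\Theta(y),\quad\text{or by}\quad (f,ge^{-\Theta(f)})\ \text{ with }\ \Theta(-x)=-\Theta(x).
\]
Here $\Theta$ is holomorphic on an annulus $\{e^{-r}<|\cdot|<e^r\}$ which contains the values of $g$, respectively $f$. Shears preserve admissibility and all winding numbers.

A \emph{core} is a compact connected bordered Riemann surface $Y^c$ with a fixed point free holomorphic involution $\sigma$ and a $\sigma$-invariant conformal metric. We require that the boundary components have disjoint collars which are flat cylinders of circumference $2\pi$ and height $T_0\leqslant1$. For $T\geqslant T_0$, let $Y=Y^T$ be the open surface obtained by prolonging each cylinder by the length $T$. The involution and the metric extend to $Y$. We always assume that
\begin{equation}\label{E:alt}
T=T_0,\quad\text{or}\quad\sigma\text{ preserves no boundary component.}
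\end{equation}
We set
\[
\delta=\min\big(\operatorname{dist}(\cdot,bY),T\big),\qquad Y_s=\{\delta>s\}.
\]
Thus $Y^c=\{\delta=T\}$. Every open bordered surface with a holomorphic involution acting freely on its closure is of the form $Y^{T_0}$ for some core and some small $T_0$.

\begin{theorem}[Normal form]\label{T:normal}
For every core there are $p\in\mathbb N$ and $\varepsilon\in(0,1/16]$ with the following property. Let $T$ satisfy \eqref{E:alt} and let an essential admissible pair on $Y^T$ be given. Then finitely many restrictions and shears transform it into an admissible pair $(f,g)$ on $Y_s$, with $s\leqslant T/4$, such that one of the functions $\ell=\log|f|$, $\ell=\log|g|$ has a zero in $Y^c$ and satisfies
\begin{equation}\label{E:doubling}
\sup_{Y_{s+\tau}}|\ell|\leqslant\Big(\frac T\tau\Big)^p\sup_{Y_{s+\varepsilon T}}|\ell|<\infty,\qquad 0<\tau<T-s .
\end{equation}
\end{theorem}

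The constants depend neither on the pair nor on $T$. The next theorem uses the first fact, and the last theorem uses both.

\begin{theorem}[Bounded winding]\label{T:wind}
Let $Y$ be an open bordered Riemann surface with a holomorphic involution $\sigma$ acting freely on $\overline Y$, and let $\gamma_1,\dots,\gamma_m$ be loops in $Y$. There is a number $N_0$ such that, for every admissible pair $(f,g)$ on $Y$, at least one of $f$ and $g$ has all its winding numbers along $\gamma_1,\dots,\gamma_m$ in $[-N_0,N_0]$.
\end{theorem}

\begin{theorem}[Complement of a small disc]\label{T:hole}
Let $Z$ be a compact Riemann surface of genus at least $2$. There is a countable set $\Sigma\subset Z$ with the following property. If $a\in Z\setminus\Sigma$ and $\rho:\pi_1(Z\setminus\{a\})\to\pi_1(\K)$ has nonabelian image, then there is a closed disc $S$ centred at $a$ such that no injective holomorphic map $Z\setminus S\to\K$ is in the class $\rho$.
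\end{theorem}

Theorem B follows from Theorem \ref{T:hole} by restriction.

\section{Proofs for the open bordered case}

We begin with three lemmas in one variable.

\begin{lemma}\label{L:Landau}
There is an absolute constant $C$ with the following property. Let $\Psi$ be holomorphic on the disc of centre $w$ and radius $r$, and let it omit a set $ic+2\pi i\Z$ with $c$ real. Then
\[
|\Psi'(w)|\leqslant C\,\frac{1+|\re\Psi(w)|}{r}.
\]
Suppose that this applies at every point of a path of length $l$. Then $1+|\re\Psi|$ changes along the path by a factor at most $e^{Cl/r}$. The oscillation of $\Psi$ on the path is at most $e^{2Cl/r}\min(1+|\re\Psi|)$.
\end{lemma}

\begin{proof}
Landau's theorem states that a holomorphic function $F$ on the unit disc which omits $0$ and $1$ satisfies $|F'(0)|\leqslant2|F(0)|\,(|\log|F(0)||+C_0)$, with $C_0$ absolute \cite{He}. Apply it to $e^{\Psi-ic}$. The other assertions follow by integration.
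\end{proof}

We write $Q(r)=\{w:|\re w|<r,\ |\im w|<r\}$.

\begin{lemma}\label{L:periodic}
Let $G$ be holomorphic on $Q(r)$, $r>2\pi$. Suppose that $|G(w+2\pi ik)-G(w)|\leqslant b$ whenever $k\in\Z$ and both points lie in $Q(r)$. Then there is a holomorphic function $\Theta$ on $\{e^{-r}<|y|<e^r\}$ such that $|G(w)-\Theta(e^w)|\leqslant Cb$ on $Q(r)$, with $C$ absolute.
\end{lemma}

\begin{proof}
Take a smooth $\beta\geqslant0$ supported in $(-r/2,r/2)$, with $\int\beta=1$ and $\int|\beta'|\leqslant C/r$. Put $\chi(t)=\int_{t-\pi}^{t+\pi}\beta$. Then $\chi$ is supported in $(-r,r)$, and
\[
\sum_k\chi(t+2\pi k)=1,\qquad\sum_k|\chi'(t+2\pi k)|\leqslant C/r .
\]
The function $\widetilde G(w)=\sum_k\chi(\im w+2\pi k)\,G(w+2\pi ik)$ is smooth and $2\pi i$-periodic on the strip $|\re w|<r$. On $Q(r)$ we have $|\widetilde G-G|\leqslant b$ and
\[
\frac{\partial\widetilde G}{\partial\overline w}=\frac i2\sum_k\chi'(\im w+2\pi k)\big(G(w+2\pi ik)-G(w)\big).
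\]
So this derivative is bounded by $Cb/r$ on the strip. On the cylinder $\C/2\pi i\Z$, the operator $\partial/\partial\overline w$ has the fundamental solution $\frac1{2\pi}\coth\frac w2$. Its modulus has integral at most $Cr$ over $|\re w|<2r$. Convolution therefore gives a periodic function, bounded by $Cb$, with the same $\overline\partial$ as $\widetilde G$ on the strip. Subtracting it from $\widetilde G$ gives $\Theta(e^w)$.
\end{proof}

\begin{lemma}\label{L:exp}
Let $\psi_p$ be holomorphic on $\{|z|<p\}$, with
\[
|\psi_p(0)-1|\leqslant1/p,\qquad|\re\psi_p(z)|\leqslant(1-\re z/p)^{-p}.
\]
Then $\psi_p\to e^z$ locally uniformly as $p\to\infty$, uniformly in the choice of $\psi_p$.
\end{lemma}

\begin{proof}
Such functions form a normal family. Any limit $\psi$ is entire, with $\psi(0)=1$ and $|\re\psi|\leqslant e^{\re z}$. The gradient estimate on unit discs gives $|\psi'|\leqslant Ce^{\re z}$. By Liouville's theorem, $\psi=c_1e^z+c_2$. Letting $\re z\to-\infty$ gives $\re c_2=0$. Hence $\re c_1=1$, and the bound on the imaginary axis gives $|c_1|\leqslant1$. So $c_1=1$ and $c_2=0$.
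\end{proof}

We now fix a core. Let $(f,g)$ be admissible on $Y_s$, with $\log|f|$ and $\log|g|$ bounded. Let $h$ be one of $f,g$, and let $h^*$ be the other. Put $\ell=\log|h|$ and $t=\delta-s$. The function $t^p|\ell|$ attains its maximum on $Y_s$ at some point $x_0$. We call $d=t(x_0)$ the \emph{depth} and $M=|\ell(x_0)|$ the \emph{height} of $h$. Thus
\begin{equation}\label{E:peak}
|\ell|\leqslant M(d/t)^p\quad\text{on }Y_s .
\end{equation}
The next lemma is the main step. It bounds $h^*$, after one shear, in terms of the depth of $h$ alone.

\begin{lemma}\label{L:main}
There are integers $p>q$ and a constant $C_*$, depending only on the core, with the following property. If $s\leqslant T/4$, $d\leqslant T/8$ and $M\geqslant\pi p$, then a shear on $Y_{s+d}$ keeps $h$ and replaces $h^*$ by a function $h^\sharp$ such that
\[
\big|\log|h^\sharp|\big|\leqslant C_*(T/d)^q\quad\text{on }Y_{s+d}.
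\]
\end{lemma}

\begin{proof}
We may assume that $\ell(x_0)=M$. To arrange this, replace $x_0$ by $\sigma x_0$ if $h=g$, or $f$ by $1/f$ if $h=f$. We take $p\geqslant100$ and increase it finitely many times. The constants $C$, $K$ and $q_0$ of Step 2 do not depend on $p$.

\smallskip\noindent\emph{Step 1. The function $\log h$ near $x_0$.}
The point $x_0$ lies in a cylinder. On the universal cover of that cylinder take the holomorphic coordinate $z$, centred at $x_0$, for which
\[
t=d\,(1-\re z/p).
\]
The disc $|z|<p$ lies over $Y_s$. Let $L$ be a branch of $\log h$ on it such that $w_0=L(x_0)$ has $|\im w_0|\leqslant\pi$. By \eqref{E:peak}, Lemma \ref{L:exp} applies to $\psi=L/M$. So $\psi$ is as close as we wish to $e^z$ on any given disc, once $p$ is large.

The deck transformation of the cylinder is $z\mapsto z+i\tau$ with $\tau=2\pi p/d$, and $\psi'$ is invariant under it. If $\tau\leqslant9\pi/5$, some multiple $\tau'$ of $\tau$ lies in $[9\pi/10,9\pi/5]$. Then $\psi'(i\tau')=\psi'(0)$, which is impossible when $\psi'$ is close to $e^z$. Therefore
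\begin{equation}\label{E:tau}
\tau>9\pi/5,\qquad\text{and in particular}\quad d\leqslant2p .
\end{equation}

\smallskip\noindent\emph{Step 2. Paths.}
Put
\[
\Omega'=\{t>d(1-1/p)\},\qquad\Omega''=\{t\geqslant d\}.
\]
These sets are $\sigma$-invariant, and $|\ell|\leqslant4M$ on $\Omega'$ by \eqref{E:peak}. Any two points of $\Omega''$ are joined by a \emph{standard path}. Such a path follows a generator of a cylinder to the core, crosses the core along a path of bounded length, and leaves along a generator. The first or last part is absent if the corresponding end lies in the core.

We claim that $\int|dh/h|\leqslant CM$ on a standard path. Where $d\leqslant t\leqslant T/2$, use the disc of radius $t/p$ in the cover of the cylinder. On it $|\ell|\leqslant4M(d/t)^p$, so $|dh/h|\leqslant CMp\,d^pt^{-p-1}$ at its centre. The integral of this bound over $t\geqslant d$ is $CM$. Where $t\geqslant T/2$, discs of radius $T_0/4$ give $|dh/h|\leqslant CM(4d/T)^p$. This part of the path has length at most $CT$. By \eqref{E:tau},
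\[
T(4d/T)^p\leqslant4d\,2^{1-p}\leqslant8 .
\]
This proves the claim.

Next, the length of a standard path for the Poincar\'e metric of $\Omega'$ is at most $C\log(pT/d)$. Indeed, $\Omega'$ contains a fixed neighbourhood of the core, so the part in the core has bounded length. It also contains cylinders whose height coordinate runs from $d(1-1/p)$ to $T-s+T_0$. On these the Poincar\'e density is at most twice the inverse of the distance to the ends. So a generator contributes at most
\[
2\log(2pT/d)+2\log(2T/T_0),
\]
and $T\leqslant2pT/d$ by \eqref{E:tau}.

We attach to each point of a standard path the Poincar\'e disc of radius one in the universal cover of $\Omega'$. On such a disc $\log h$ changes by at most $CM$, because $|\ell|\leqslant4M$. Hence there is a constant $K\geqslant4$ for which $R=KM$ has the first property below. The second follows from Lemma \ref{L:Landau}, with
\[
\Lambda=(pT/d)^{q_0}
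\]
and $q_0$ an integer depending only on the core.

\begin{itemize}
\item[(a)] A branch of $\log h$, continued along a standard path and into the attached discs, changes by less than $R/2$.
\item[(b)] If a holomorphic function $\Psi$, continued in the same way, omits $2\pi i\Z$, then $1+|\re\Psi|$ changes along the path by a factor at most $\Lambda$.
\end{itemize}

From now on, the constants in $O(\cdot)$ depend only on the core.

\smallskip\noindent\emph{Step 3. A sheet outside $\Omega'$.}
Consider the simply connected domain
\[
D=\{w: M/2<|w|<20R,\ |\arg w|<3\pi/4\}.
\]
Choose $p>3q_0$ so large that, by Step 1 and Rouch\'e's theorem, the equation $L(z)=w$ has for each $w\in D$ a unique solution within $1/10$ of $\log(w/M)$. This solution is holomorphic in $w$. Projecting it to $Y$ gives a map $\varphi:D\to Y_s$ with
\[
h(\varphi(w))=e^w,\qquad\varphi(w_0)=x_0 .
\]

The imaginary parts of the solutions lie in an interval of length $3\pi/2+1/5<\tau$. So $\varphi$ is injective. Moreover $\varphi(D)$ and $\sigma\varphi(D)$ are disjoint. This is clear if $\sigma$ moves the cylinder. Otherwise $\sigma$ rotates it by $\pi$, and $d\leqslant1/8$ by \eqref{E:alt}, so $\varphi(D)$ has angular width less than $\pi$. Finally,
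\[
\varphi(w)\in\Omega''\ \text{ if }\ |w|\leqslant4M/5,\qquad\varphi(w)\notin\Omega'\ \text{ if }\ |w|\geqslant4M .
\]

Write $h^*\circ\varphi=e^H$ with $H$ holomorphic on $D$. Choose an integer $J$ with $10R\leqslant2\pi J\leqslant11R$. The squares $Q(4R)\pm2\pi iJ$ lie in $D$, and $\varphi$ maps them outside $\Omega'$. We set
\[
G(w)=H(w+2\pi iJ),\qquad w\in Q(4R).
\]

Consider a standard path starting at a point $\varphi(w)\in\Omega''$ with $|w|\leqslant2M$. Continue along it the branches $L$ of $\log h$ and $L^*$ of $\log h^*$ whose initial values are $w$ and $H(w)$. By (a), $|L|<R$ on the attached discs. So we can define there
\[
\Psi_\pm=L^*-H(L\pm2\pi iJ).
\]
These functions omit $2\pi i\Z$. Otherwise a point $x\in\Omega'$ and the point $\varphi(L(x)\pm2\pi iJ)\notin\Omega'$ would have the same image under $(f,g)$. Thus (b) applies to $\Psi_\pm$.

We shall also use Lemma \ref{L:Landau} on segments in $D$ of length $O(R)$, with discs of radius at least $M/8$. Since $R=KM$, the resulting factors are $O(1)$.

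\smallskip\noindent\emph{Step 4. The case $h=g$.}
Let $c\in\pi i\Z$. The distinct points $\varphi(c+\xi)$ and $\sigma\varphi(c-\xi)$ have the same value of $g$. Their values of $f$ are $e^{H(c+\xi)}$ and $-e^{H(c-\xi)}$. Hence the function
\[
\xi\longmapsto H(c+\xi)-H(c-\xi)
\]
omits $\pi i+2\pi i\Z$. It vanishes at $\xi=0$. Lemma \ref{L:Landau} therefore gives
\begin{equation}\label{E:reflect}
H(w)-H(w')=O(1)
\end{equation}
whenever $w+w'\in2\pi i\Z$ and the segment $[w,w']$ lies in $D$ at distance at least $M/8$ from $bD$.

Let $w$ and $w+2\pi ik$ lie in $Q(2R)$. By \eqref{E:reflect}, both $G(w)$ and $G(w+2\pi ik)$ equal $G(-w)+O(1)$. Lemma \ref{L:periodic} gives $\Theta$ with
\[
G(w)=\Theta(e^w)+O(1)\quad\text{on }Q(2R).
\]
As $G(-w)=G(w)+O(1)$, we may replace $\Theta(y)$ by $\frac12(\Theta(y)+\Theta(1/y))$. So we may assume that $\Theta(1/y)=\Theta(y)$.

Choose $w_1\in\pi i\Z$ within $\pi$ of $3iM/4$. Then $x_1=\varphi(w_1)\in\Omega''$, and by \eqref{E:reflect}
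\[
\Psi_+(x_1)=H(w_1)-H(w_1+2\pi iJ)=O(1).
\]
By (b), $\re\Psi_+=O(\Lambda)$ on every standard path from $x_1$. But $\Psi_+=L^*-G(L)$ and $e^L=g$. Hence
\[
\log|f|-\re\Theta(g)=O(\Lambda)\quad\text{on }\Omega''.
\]
We take $h^\sharp=fe^{-\Theta(g)}$.

\smallskip\noindent\emph{Step 5. The case $h=f$.}
We start the paths at $x_0=\varphi(w_0)$ and put
\[
w_\pm=w_0\pm2\pi iJ,\qquad u_\pm=\re\Psi_\pm(x_0)=\re\big(H(w_0)-H(w_\pm)\big).
\]
We first show that, for some $C_1=O(1)$,
\begin{equation}\label{E:between}
\max(u_+,u_-)\geqslant-C_1,\qquad\min(u_+,u_-)\leqslant C_1 .
\end{equation}
This is clear if $u_+u_-\leqslant0$. Otherwise consider $\Phi(w)=H(w+2\pi iJ)-H(w)$. It omits $2\pi i\Z$, since $\varphi$ and $(f,g)$ are injective. Its real part equals $u_-$ at $w_-$ and $-u_+$ at $w_0$, so it vanishes on $[w_-,w_0]$. Lemma \ref{L:Landau} then gives $u_\pm=O(1)$, and \eqref{E:between} follows.

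Fix a standard path $\gamma$ from $x_0$ to $\sigma x_0$. At its end $L=w_0+\pi in$, where $n$ is odd by \eqref{E:sym} and $|\pi n|<R/2$ by (a). The distinct points $\varphi(w)$ and $\sigma\varphi(w+\pi in)$ have the same value of $f$. Comparing their values of $g$, we see that
\[
E(w)=H(w)+H(w+\pi in)
\]
omits $2\pi i\Z$. Put $e_\pm=\re E(w_\pm)$. Since $\log|g(\sigma x_0)|=-\re H(w_0)$, the values of $\re\Psi_\pm$ at the two ends of $\gamma$ are
\begin{equation}\label{E:ends}
u_\pm\qquad\text{and}\qquad-u_\pm-e_\pm .
\end{equation}

We claim that $e_+=O(\Lambda)$. If $\re E$ vanishes on $[w_-,w_+]$, this follows from Lemma \ref{L:Landau}. Suppose that it is positive there. By \eqref{E:between} we can choose the sign so that $u_\pm\geqslant-C_1$. The second value in \eqref{E:ends} is then less than $C_1$. So $|\re\Psi_\pm|\leqslant C_1$ at some point of $\gamma$. By (b), both values in \eqref{E:ends} are $O(\Lambda)$, and so is $e_\pm$ for this sign. Lemma \ref{L:Landau} on $[w_-,w_+]$ gives the same bound for the other sign. If $\re E$ is negative on the segment, we argue in the same way with the second inequality of \eqref{E:between}. The claim is proved.

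The two end values of $\re\Psi_+$ have sum $-e_+$. Hence $|\re\Psi_+|\leqslant|e_+|$ somewhere on $\gamma$. Applying (b) twice, we get $u_+=O(\Lambda^2)$ and then
\begin{equation}\label{E:Psi}
\re\Psi_+=O(\Lambda^3)\quad\text{on every standard path from }x_0 .
\end{equation}

It remains to approximate $G$ by an odd function of $e^w$. The function $E_1(w)=G(w)+G(w+\pi in)$ omits $2\pi i\Z$ on $Q(3R)$, and $\re E_1(w_0)=e_+$. By Lemma \ref{L:Landau},
\begin{equation}\label{E:E1}
\re E_1=O(\Lambda),\qquad E_1'=O(\Lambda/R)\quad\text{on }Q(2R).
\end{equation}
For an integer $k\neq0$, the function $\Delta(w)=G(w+2\pi ik)-G(w)$ also omits $2\pi i\Z$. If $w$ and $w+2\pi ik$ lie in $Q(2R)$, then \eqref{E:E1} gives
\begin{equation}\label{E:Delta}
\Delta(w)+\Delta(w+\pi in)=E_1(w+2\pi ik)-E_1(w)=O(\Lambda).
\end{equation}
Hence $\re\Delta=O(\Lambda)$ at some point of the segment $[w,w+\pi in]$. Lemma \ref{L:Landau}, with discs of radius $R$, gives $\Delta(w+\pi in)-\Delta(w)=O(\Lambda)$. Together with \eqref{E:Delta} this yields $\Delta(w)=O(\Lambda)$.

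Lemma \ref{L:periodic} now gives $\Theta_0$ with $G(w)=\Theta_0(e^w)+O(\Lambda)$ on $Q(2R)$. Take $|\im w|\leqslant\pi$ in \eqref{E:E1}. As $n$ is odd, we get
\[
\re\big(\Theta_0(x)+\Theta_0(-x)\big)=O(\Lambda)\quad\text{for }e^{-2R}<|x|<e^{2R}.
\]
So the odd part $\Theta$ of $\Theta_0$ satisfies $\re G(w)=\re\Theta(e^w)+O(\Lambda)$ on $Q(2R)$. With \eqref{E:Psi}, this gives
\[
\log|g|-\re\Theta(f)=O(\Lambda^3)\quad\text{on }\Omega''.
\]
We take $h^\sharp=ge^{-\Theta(f)}$.

In both cases the lemma holds with $q=3q_0<p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:normal}}]
Take $p,q,C_*$ from Lemma \ref{L:main}. We first bound heights from below. Let $h$ be a member of an essential pair on $Y_s$, with $s\leqslant T/4$. It has a nonzero winding number along one of the loops of a fixed homology basis of the core. By the gradient estimate, $\sup_{Y_{T/2}}|\ell|\geqslant c$, where $c>0$ depends only on the core. Since $t\geqslant T/4$ on $Y_{T/2}$, \eqref{E:peak} gives
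\begin{equation}\label{E:lower}
M\geqslant c\,(T/4d)^p .
\end{equation}
As $p>q$, we can choose $\varepsilon\leqslant1/16$ so that
\begin{equation}\label{E:eps}
c\,(4\varepsilon)^{-p}\geqslant\pi p,\qquad c\,(\xi/8)^p>2C_*\xi^q\quad\text{for all }\xi\geqslant1/\varepsilon .
\end{equation}

Restrict the given pair to $Y_{s_0}$ with $s_0=T/8$, and put $h_0=g$. Suppose that we have a pair on $Y_{s_j}$, with $s_j\leqslant T/4$, and a member $h_j$ of depth $d_j$ and height $M_j$. If $d_j>\varepsilon T$, we stop.

Otherwise $M_j\geqslant\pi p$ by \eqref{E:lower} and \eqref{E:eps}, so Lemma \ref{L:main} applies. We put $s_{j+1}=s_j+d_j$ and $h_{j+1}=h_j^\sharp$. If $h_{j+1}$ is the first member of the new pair, we multiply it by a constant so that it has modulus one at some point of the core. In any case
\[
M_{j+1}\leqslant2C_*(T/d_j)^q .
\]
As long as $s_{j+1}\leqslant T/4$, comparison with \eqref{E:lower} and \eqref{E:eps} gives $d_{j+1}\geqslant2d_j$. Consequently $d_0+\dots+d_j\leqslant2d_j\leqslant2\varepsilon T$. So the inequality $s_{j+1}\leqslant T/4$ does hold at every step, by induction.

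Since the depths double, the process stops. For the last function $h$, we have $\varepsilon T<d\leqslant T$. The maximum point then lies in $Y_{s+\varepsilon T}$, and \eqref{E:peak} gives \eqref{E:doubling}. If $h$ is the first member of the pair, $\ell$ has a zero in the core by construction. If it is the second, this holds because $\ell\circ\sigma=-\ell$ and the core is connected.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:wind}}]
Write $Y=Y^T$ with $T=T_0$, and move the loops into the core. Suppose that the theorem is false. Then there are admissible pairs $(f_\nu,g_\nu)$ such that, for $f_\nu$ and for $g_\nu$, the largest absolute winding number along the $\gamma_j$ tends to infinity.

Apply Theorem \ref{T:normal}, which does not change winding numbers, and pass to a subsequence. We may assume that the pairs are defined on $Y_{s_\nu}$, that $s_\nu\to s$, and that \eqref{E:doubling} holds for $\ell_\nu=\log|h_\nu|$. Here $h_\nu=f_\nu$ for all $\nu$, or $h_\nu=g_\nu$ for all $\nu$.

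Put $m_\nu=\sup|\ell_\nu|$, the supremum being taken over $Y_{s_\nu+\varepsilon T}$. The winding numbers of $h_\nu$ are $O(m_\nu)$, so $m_\nu\to\infty$. By \eqref{E:doubling}, a subsequence of $\ell_\nu/m_\nu$ converges locally uniformly on $Y_s$. The limit has a zero in the core and has modulus one somewhere, so it is not constant. Thus, with $\theta_\nu=dh_\nu/h_\nu$, the forms $\theta_\nu/m_\nu$ converge to a holomorphic form $\theta\not\equiv0$.

The zero set of $\theta$ is discrete and $\sigma$-invariant. Choose in its complement a connected $\sigma$-invariant finite union $\Gamma$ of smooth arcs which contains loops homotopic to the $\gamma_j$. We still call these loops $\gamma_j$. Choose a $\sigma$-invariant neighbourhood $W$ of $\Gamma$, relatively compact in the same complement.

Let $\phi_t$, with $t$ real, be the flow of the holomorphic vector field on which $\theta_\nu$ takes the value $i$. Then
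\[
h_\nu\circ\phi_t=e^{it}h_\nu,\qquad\phi_t^*\theta_\nu=\theta_\nu .
\]
This field, multiplied by $m_\nu$, converges near $\overline W$ to a field without zeros. So there is $\eta>0$ such that the following holds for large $\nu$. The flow is defined on $W$ for $|t|\leqslant\eta m_\nu$. For $x\in W$, the corresponding arc of orbit is injective and does not contain $\sigma x$. We now drop the index $\nu$; constants are independent of it.

\smallskip\noindent\emph{The case $h=f$.}
Here $\sigma$ commutes with the flow. The distinct points $\phi_\pi x$ and $\sigma x$ have the same value of $f$. Hence the function
\[
F=g\cdot(g\circ\phi_\pi)
\]
omits $0$ and $1$ on $W$. Since $F\circ\sigma=1/F$, we have $|F|=1$ at some point of $\Gamma$. Lemma \ref{L:Landau}, applied to local logarithms of $F$, shows that $dF/F$ is bounded on $\Gamma$. So the winding numbers of $F$ along the $\gamma_j$ are bounded. They are twice those of $g$, a contradiction.

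\smallskip\noindent\emph{The case $h=g$.}
Here $\sigma$ reverses the flow. Choose $\kappa\in2\pi\Z$ with $\eta m/2\leqslant\kappa\leqslant\eta m$. For $x\in W$, let $\Phi(x)$ be the integral of $df/f$ along the orbit from $\phi_{-\kappa}x$ to $\phi_\kappa x$. These two points are distinct and have the same value of $g$. So the holomorphic function $\Phi$ omits $2\pi i\Z$.

Moreover $\Phi\circ\sigma=-\Phi$. Hence $\re\Phi$ vanishes somewhere on $\Gamma$, and by Lemma \ref{L:Landau} the oscillation of $\Phi$ on $\Gamma$ is bounded. Being odd, $\Phi$ is bounded on $\Gamma$.

Write $df/f=\lambda\,dg/g$. Then $\Phi=i\int_{-\kappa}^{\kappa}\lambda\circ\phi_t\,dt$, and therefore
\[
\int_{\gamma_j}\Phi\,\frac{dg}g=i\int_{-\kappa}^\kappa\Big(\int_{\gamma_j}\phi_t^*\frac{df}f\Big)dt=2i\kappa\int_{\gamma_j}\frac{df}f .
\]
The left side is $O(m)$, and $\kappa\geqslant\eta m/2$. So the winding numbers of $f$ are bounded, again a contradiction.
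\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
The group $\pi_1(X)$ is free. Let $\alpha,\beta$ be two elements of a free basis. For odd $N>0$ define $\rho_N$ by
\[
\rho_N(\alpha)=\mathrm A^N,\qquad\rho_N(\beta)=\mathrm B^N,
\]
sending the other basis elements to $1$. These homomorphisms are pairwise not conjugate, and they all define the same double cover $Y\to X$. If $(f,g)$ lifts a holomorphic map in the class $\rho_N$, then $f$ winds $N$ times along a lift of $\alpha^2$, and $g$ winds $\pm N$ times along a lift of $\beta$.

Represent $\alpha$ and $\beta$ by a wedge of two smooth loops. Take $2k+1$ small perturbations of this wedge in general position, so that no point lies on three of them. Thicken them to smoothly bounded domains $X_1,\dots,X_{2k+1}\Subset X$, again with no point in three of them. The preimage $Y_j$ of $X_j$ in $Y$ is connected, because $\alpha$ does not lift to a loop. Let $N$ exceed the constants given by Theorem \ref{T:wind} for all the $Y_j$ and the lifts of the perturbed loops $\alpha^2$, $\beta$. Then no holomorphic map in the class $\rho_N$ is injective on any $X_j$. Since any set of $k$ points misses some $X_j$, the first assertion follows.

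An open bordered surface with abelian fundamental group is a disc or an annulus $\{1<|z|<r\}$. The disc embeds in $\K$. For the annulus, a class is given by an element $\mathrm A^m\mathrm B^n$ up to conjugacy. Let $\eta>0$ be small.

If $m$ is even, the class comes from $(\C^*)^2$. It is represented there by the embedding $z\mapsto(z^j,e^{\eta z})$, for a suitable integer $j$, followed by a monomial automorphism. Multiply the second coordinate by a large constant, so that $|y|>1$ on the image. The projection to $\K$ is then an embedding.

If $m$ is odd, $\mathrm A^m\mathrm B^n$ is conjugate to $\mathrm A^m$ or to $\mathrm A^m\mathrm B$. These two classes are represented by the admissible pairs $(\zeta^m,\pm e^{\eta\zeta})$, where $\zeta^2=z$ and $\sigma\zeta=-\zeta$. Both are immersions.
\end{proof}

\section{Proofs for the compact case}

\begin{proof}[\textbf{Proof of Theorem \ref{T:hole}}]
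The surface $Z$ has finitely many connected unramified double covers $\widetilde Z$. Each has genus greater than that of $Z$, so it carries a nonzero holomorphic $1$-form which is odd under the involution $\sigma$. Hence the holomorphic map
\[
\widetilde Z\longrightarrow\operatorname{Jac}\widetilde Z,\qquad x\longmapsto[x-\sigma x],
\]
is not constant. The points which it sends to torsion classes form a countable set. Let $\Sigma$ be the union of the projections to $Z$ of these sets.

Let $a\notin\Sigma$ and let $\rho$ have nonabelian image. A small loop around $a$ is a product of commutators. So the double cover defined by $\rho$ extends to an unramified cover $\widetilde Z\to Z$. Let $\tilde a$ and $\sigma\tilde a$ be the points over $a$.

Take a coordinate $1/\zeta$ centred at $a$, with range $|1/\zeta|<3$, and lift it to both points. We take as core the complement in $\widetilde Z$ of the two discs $|\zeta|>1$, with $T_0=1$. Then $Y^T$ is the complement of the two discs $|\zeta|\geqslant e^T$. On its cylinders $\delta=T-\log|\zeta|$. The involution exchanges the cylinders, so \eqref{E:alt} holds for all $T\geqslant1$.

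Suppose that the theorem fails for $a$ and $\rho$. Then for arbitrarily large $T$ there is an essential admissible pair on $Y^T$. Its winding numbers are determined by $\rho$ and the choice of one of the two lifts. Apply Theorem \ref{T:normal}. Along a sequence $T\to\infty$ we obtain functions $h$ on $Y_s$, with $s\leqslant T/4$, whose winding numbers are independent of $T$ and not all zero. Moreover $\ell=\log|h|$ has a zero in the core and satisfies \eqref{E:doubling}. Below, $C$ is independent of $T$.

The winding numbers of $h$ around $\tilde a$ and $\sigma\tilde a$ are opposite integers, say $j$ and $-j$. Let $\ell_0$ be a harmonic function on $\widetilde Z\setminus\{\tilde a,\sigma\tilde a\}$ with logarithmic singularities of coefficients $j$ and $-j$ at these points. It is independent of $T$, and $|\ell_0|\leqslant CT$ on $Y^T$. Put
\[
\ell_1=\ell-\ell_0,\qquad m=\sup_{Y_{s+\varepsilon T}}|\ell|,\qquad b=\sup_{Y_{s+1}}|\ell_1| .
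\]
By \eqref{E:doubling},
\begin{equation}\label{E:b}
b\leqslant T^pm+CT .
\end{equation}

We show that
\begin{equation}\label{E:Schwarz}
\operatorname*{osc}_{Y_{s+\varepsilon T}}\ell_1\leqslant Cb\,e^{-\varepsilon T}.
\end{equation}
Put $r=e^{T-s-1}$. The function $\ell_1$ has no flux through either cylinder. So on each of them $\ell_1=\re\sum_{k\in\Z}c_k\zeta^k$ for $1\leqslant|\zeta|<r$. Comparing Fourier coefficients on the two ends gives $|c_k|\leqslant Cb\,r^{-k}$ for $k\geqslant1$. Hence
\[
P=\re\sum_{k\geqslant1}c_k\zeta^k\quad\text{satisfies}\quad|P|\leqslant Cb\,|\zeta|/r\quad\text{for }|\zeta|\leqslant r/2 .
\]
Moreover $\ell_1-P$ extends harmonically to $1<|\zeta|\leqslant\infty$.

Let $\chi$ be a fixed smooth function equal to $0$ near $|\zeta|\leqslant1$ and to $1$ for $|\zeta|\geqslant2$. Subtract $\chi P$ from $\ell_1$ on both cylinders. The result extends smoothly to $\widetilde Z$. Its Laplacian is supported in the rings $1\leqslant|\zeta|\leqslant2$ and is bounded by $Cb/r$. By Green's representation formula on $\widetilde Z$, its oscillation is at most $Cb/r$. On the cylinders of $Y_{s+\varepsilon T}$ we have $1\leqslant|\zeta|\leqslant re^{1-\varepsilon T}$. This proves \eqref{E:Schwarz}.

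Since $\ell$ has a zero in the core, \eqref{E:Schwarz} gives $m\leqslant CT+Cb\,e^{-\varepsilon T}$. Together with \eqref{E:b}, this yields $m\leqslant CT$ and $b\leqslant CT^{p+1}$ for large $T$. By \eqref{E:Schwarz} again, $d\ell_1\to0$ uniformly on the core.

The periods of the conjugate differential of $\ell_1$ do not depend on $T$, so they vanish. Thus $\ell_0$ has the same conjugate periods as $\log|h|$, and these lie in $2\pi\Z$. It follows that $\ell_0=\log|h_0|$, where $h_0$ is meromorphic on $\widetilde Z$, has divisor $j(\tilde a-\sigma\tilde a)$, and has the same winding numbers as $h$.

If $j\neq0$, the class $[\tilde a-\sigma\tilde a]$ is torsion, which contradicts $a\notin\Sigma$. If $j=0$, then $h_0$ is constant and all winding numbers of $h$ vanish, which is also a contradiction.
\end{proof}

\end{document}
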